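\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\wt}{wt}
\newcommand{\ZF}{Z^{\mathcal F}}
\newcommand{\ZRC}{Z^{\mathrm{RC}}}
\newcommand{\Ray}{\mathcal R_{ef}}
\newcommand{\1}{\mathbf 1}
\newcommand{\z}{\mathbf z}

\title{Short Proofs of Two Negative Correlation Theorems\\ for Forests and the $q<1$ Random-Cluster Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the two main theorems of \c{C}i\c{c}eksiz and Ravichandran on negative edge correlation. The first states that when the top coefficient of the Rayleigh difference of the arboreal gas vanishes, the next coefficient is an explicit sum of squares. We obtain the squares by differentiating the $2\times2$ minors of the Green's function.

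The second states that the random-cluster model on $K_n$, with $0<q<1$ and a common edge weight $\lambda\geq1$, is negatively edge correlated, and that this holds coefficientwise in $q$. We treat all $n$ at once, with no recursion for connected graphs and no checking of small cases. The central estimate comes down to the inequalities $4(y-1)\leq y^2$ and $y^3+y-2\geq y^3$ for $y\geq2$.
\end{abstract}

\section{Introduction}

One of the first questions to ask about a random subgraph is whether the presence of one edge makes another edge more or less likely. For the random-cluster model with $q\geq1$ the FKG inequality gives the answer \cite{Grimmett}, and for the uniform spanning tree electrical network theory does \cite{BP}. No tool of similar scope is available for random forests or for $q<1$; see \cite{Pemantle}. \c{C}i\c{c}eksiz and Ravichandran \cite{CR} recently proved one main theorem about each of these two models. We reprove both in full.

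Throughout, $G=(V,E)$ is a finite loopless graph on $n$ vertices with edge weights $\z=(z_g)_{g\in E}$, and $\partial_g=\partial/\partial z_g$. For a multi-affine partition function $Z$ and distinct edges $e,f$, the \emph{Rayleigh difference} is
\[
\Ray(Z)=\partial_eZ\,\partial_fZ-Z\,\partial_e\partial_fZ=-Z^2\,\partial_e\partial_f\log Z .
\]
It does not depend on $z_e$ or $z_f$. The edge indicators satisfy $\Cov(X_e,X_f)=-z_ez_f\Ray(Z)/Z^2$, so for positive weights $e$ and $f$ are negatively correlated exactly when $\Ray(Z)\geq0$.

The first model is the \emph{arboreal gas}. Its partition function is $\ZF_G=\tau_1+\dots+\tau_n$, where $\tau_k(\z)$ is the sum of $\prod_{g\in F}z_g$ over spanning forests $F$ with $k$ components. We write $\tau=\tau_1$, and $\tau(G)$ for the number of spanning trees.

\begin{conj}[Kahn \cite{Kahn}; see also \cite{GW}]
The inequality $\Ray(\ZF_G)(\lambda\1)\geq0$ holds for all $G$, all $e\neq f$ and all fugacities $\lambda>0$.
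\end{conj}

At $\lambda=1$, this is due to Stark \cite{Stark} for large complete graphs, to Gupta \cite{Gupta} for all complete graphs, and to Cao and Fu \cite{CF} for complete bipartite graphs. The first theorem of \cite{CR} concerns arbitrary connected graphs and large $\lambda$. To state it, give each edge $h$ an orientation and put $b_h=\1_{h^+}-\1_{h^-}$. Let $L=\sum_hb_hb_h^T$ be the Laplacian. A \emph{potential} of $h$ is a solution $v_h$ of $Lv_h=b_h$, and is unique up to an additive constant. The transfer current is $u_e(f)=b_f^Tv_e=b_e^Tv_f$. Define $H_0$ and $H_1$ by
\[
\Ray(\ZF_G)(\lambda\1)=H_0\lambda^{2n-4}+H_1\lambda^{2n-5}+O(\lambda^{2n-6}).
\]

\begin{thm}[{\cite[Theorems 1.4 and 1.5]{CR}}]\label{thm:forest}
Let $e,f$ be distinct edges of a connected graph $G$. Then $H_0=\tau(G)^2u_e(f)^2$. If $H_0=0$, let $\widetilde v_e$ be the potential of $e$ that vanishes at both ends of $f$, and let $\widetilde v_f$ be the potential of $f$ that vanishes at both ends of $e$. Then
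\[
H_1=\tau(G)^2\sum_{xy\in E}\bigl(\widetilde v_e(x)\widetilde v_f(y)-\widetilde v_e(y)\widetilde v_f(x)\bigr)^2 .
\]
\end{thm}

The formula for $H_0$ is the classical transfer-current theorem \cite{BP}. It follows from Theorem~\ref{thm:forest} that $e$ and $f$ are negatively correlated for all large $\lambda$ whenever $u_e(f)$ or one of the displayed squares is nonzero.

The second model is the \emph{random-cluster model}, with partition function
\[
\ZRC_G(q,\z)=\sum_{\omega\subseteq E}q^{\kappa(\omega)}\prod_{g\in\omega}z_g ,
\]
where $\kappa(\omega)$ is the number of components of $(V,\omega)$.

\begin{conj}[Grimmett--Winkler \cite{GW}]
For $0<q<1$, the inequality $\Ray(\ZRC_G)\geq0$ holds for all $G$, all $e\neq f$ and all nonnegative weights.
\end{conj}

\begin{thm}[{\cite[Theorem 1.9]{CR}}]\label{thm:rc}
Let $e,f$ be distinct edges of $K_n$ and let $\lambda\geq1$. In the expansion
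\[
\frac{\Ray(\ZRC_{K_n})(q,\lambda\1)}{(1-q)^2}=\sum_{k\geq2}c_kq^k ,
\]
every $c_k$ is nonnegative. In particular, $e$ and $f$ are negatively correlated for all $0<q<1$.
\end{thm}

\begin{corollary}[{\cite[Corollary 1.10]{CR}}]\label{cor:connected}
Let $\lambda\geq1$, and choose a connected spanning subgraph $\omega$ of $K_n$ with probability proportional to $\lambda^{|\omega|}$. Then any two distinct edges are negatively correlated.
\end{corollary}

Tang and Zhang proved the case $\lambda=1$ of the corollary for large $n$ \cite{TZ1}. They later used a cluster expansion to obtain negative correlation for $0\leq q<1$ and any fixed edge weight on a class of high-degree regular graphs, which includes all sufficiently large complete graphs \cite{TZ2}. Cao and Fu \cite{CF} proved the analogue of the corollary for complete bipartite graphs at $\lambda=1$. We know of no proof of Theorem~\ref{thm:forest} or Theorem~\ref{thm:rc} other than those in \cite{CR}.

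\section*{Statement of AI use}
This note was written by an AI system. No step of the proofs relies on a machine computation.

\section{Overview of the Proofs}

For the arboreal gas we follow \cite{CR} in studying the ratio $Q=\tau_2/\tau$. The proof there evaluates a resistance formula of Richman, Shokrieh and Wu \cite{RSW} on four graphs, and then converts the result into squares by means of a quartic identity. We start from the older formula of Liu and Chow \cite{LC}, in the Green's function form due to Myrvold \cite{Myrvold}. This formula has a proof of a few lines and contains one $2\times2$ minor for each edge. The mixed derivative of that minor is already a square. A summation by parts, as in \cite{CR}, then adjusts the additive constant in one potential.

For the random-cluster model we borrow from \cite{CR} the bridge identity, the injection for adjacent edges, and the edge-adding moves in Lemma~\ref{lem:types}. All of these are proved below. The difficulty lies with disjoint edges and connected configurations. In \cite{CR} it is shown that, among these, the configurations in which $e,f$ are both bridges weigh no more than those in which they are joint bridges. That comparison is proved for $n\geq7$ and is false on $K_4$ at $\lambda=1$. Its proof needs enumerative estimates for connected graphs and four explicit polynomial expansions, and it leaves $K_4,K_5,K_6$ to a finite check.

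We do not use that comparison. We show instead that it can fail by at most $2\gamma_0$, where $\gamma_0$ is the weight of the configurations with exactly four components, one at each endpoint of $e$ and $f$. The bridge identity has a positive product term, discarded in the argument of \cite{CR} for $n\geq7$, and this term covers the loss for every $n$. To see this, we fix the graph on the other $n-4$ vertices, so that the relevant weights become products over its components. Cao and Fu \cite{CF} use the same conditioning for complete bipartite graphs, together with M\"obius inversion and a centering argument. Here three one-line bounds suffice.

\subsection*{Organization of the Paper}
Section~\ref{sec:prelim} rewrites the Rayleigh difference for each model. Section~\ref{sec:forest} proves Theorem~\ref{thm:forest}, and Section~\ref{sec:rc} proves Theorem~\ref{thm:rc}. Apart from standard linear algebra, the only result we use without proof is the matrix-tree theorem.

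\section{Preliminary Lemmas on the Rayleigh Difference}\label{sec:prelim}

\begin{lemma}\label{lem:top}
Let $G$ be connected and put $Q=\tau_2/\tau$. At $\z=\1$,
\[
H_0=-\tau^2\,\partial_e\partial_f\log\tau,\qquad H_1=2QH_0-\tau^2\,\partial_e\partial_fQ .
\]
\end{lemma}

\begin{proof}
The expression $\Ray(Z)$ is quadratic in $Z$, and $\tau_k$ is homogeneous of degree $n-k$. So $H_0$ and $H_1$ are the coefficients of $\varepsilon^0$ and $\varepsilon^1$ in
\[
\Ray(\tau+\varepsilon\tau_2)=-\tau^2(1+\varepsilon Q)^2\,\partial_e\partial_f\bigl(\log\tau+\log(1+\varepsilon Q)\bigr).\qedhere
\]
\end{proof}

We turn to the random-cluster model. A \emph{configuration} will mean a set $\omega\subseteq E\setminus\{e,f\}$. Its weight is $\wt(\omega)=\prod_{g\in\omega}z_g$, and we put $\omega^+=\omega+e+f$. Let $B_e$ and $B_f$ be the events that $e$, respectively $f$, is a bridge of $\omega^+$. Let $J_{ef}$ be the event that $e,f$ are \emph{joint bridges}: neither is a bridge of $\omega^+$, but $\kappa(\omega)>\kappa(\omega^+)$. Define
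\[
A(q)=\sum_\omega\wt(\omega)\,q^{\kappa(\omega^+)}=\sum_{t\geq1}A_tq^t ,
\]
and let $P_e$, $P_f$, $B$ and $J$ be the same sum restricted to $B_e$, $B_f$, $B_e\cap B_f$ and $J_{ef}$ respectively.

\begin{lemma}[{Bridge identity, \cite[Proposition 3.4]{CR}}]\label{lem:bridge}
For $q\neq1$,
\begin{equation}\label{eq:bridge}
\frac{\Ray(\ZRC_G)}{(1-q)^2}=P_eP_f+A\Bigl(\frac{J}{1-q}-B\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Deleting $e$ from $\omega^+$ raises $\kappa$ by $\1_{B_e}$, and likewise for $f$. A bridge lies on no cycle, so deleting it does not affect whether the other edge is a bridge. Hence deleting both edges raises $\kappa$ by $\1_{B_e}+\1_{B_f}+\1_{J_{ef}}$. With $\theta=1-q$, we have
\[
q^{\1_{B_e}+\1_{B_f}+\1_{J_{ef}}}=(1-\theta\1_{B_e})(1-\theta\1_{B_f})-\theta\1_{J_{ef}},
\]
and therefore
\[
\ZRC_G=z_ez_fA+z_e(A-\theta P_f)+z_f(A-\theta P_e)+\bigl(A-\theta P_e-\theta P_f+\theta^2B-\theta J\bigr).
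\]
The Rayleigh difference is the product of the two middle coefficients minus the product of the two outer ones. This equals $\theta^2(P_eP_f-AB)+\theta AJ$.
\end{proof}

\section{The Arboreal Gas at Large Fugacity}\label{sec:forest}

Let $G$ be connected with positive weights, and let $L(\z)=\sum_gz_gb_gb_g^T$. We use the matrix-tree theorem in the following form. Deleting from $L(\z)$ the rows and columns of a nonempty set $S$ leaves a matrix whose determinant is the total weight $\tau_S$ of the spanning forests with exactly one vertex of $S$ in each tree.

Fix a vertex $o$. The \emph{Green's function} $M=M(\z)$ is obtained by deleting row and column $o$ from $L(\z)$, inverting, and restoring that row and column as zeros. For an edge $g=xy$, put $D_g=M_{xx}M_{yy}-M_{xy}^2$. The proof of the next lemma is the one presented by Kassel and Wilson \cite[Section 2]{KW}.

\begin{lemma}[Liu--Chow \cite{LC}, Myrvold \cite{Myrvold}]\label{lem:LC}
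We have $\displaystyle Q=\sum_{x\in V}M_{xx}-\sum_{g\in E}z_gD_g$.
\end{lemma}

\begin{proof}
The terms involving $o$ vanish. For $x,y\neq o$ and $g=xy$, Jacobi's formula for the minors of an inverse gives $\tau M_{xx}=\tau_{\{o,x\}}$ and $\tau D_g=\tau_{\{o,x,y\}}$. In a two-component spanning forest, let $T$ be the tree avoiding $o$. Then $\tau_{\{o,x\}}$ is the weight of the forests with $x\in V(T)$, and $z_g\tau_{\{o,x,y\}}$ is the weight of those with $g\in E(T)$. So $\tau$ times the right side counts each two-component forest $|V(T)|-|E(T)|=1$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Take $o$ to be an end of $e$, and put $\phi=Mb_e$ and $\psi=Mb_f$. At $\z=\1$ these are the potentials of $e$ and $f$ that vanish at $o$. The rules for differentiating a determinant and an inverse give
\[
\partial_e\log\tau=b_e^T\phi,\qquad \partial_eM=-\phi\phi^T,\qquad \partial_fM=-\psi\psi^T,\qquad \partial_f\phi=-(b_e^T\psi)\,\psi .
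\]
Thus $\partial_e\partial_f\log\tau=-u_e(f)^2$ at $\z=\1$, and Lemma~\ref{lem:top} gives the formula for $H_0$. We also get, for $g=xy$,
\begin{equation}\label{eq:first}
\partial_eM_{xx}=-\phi_x^2,\qquad \partial_eD_g=-\bigl(\phi_x^2M_{yy}-2\phi_x\phi_yM_{xy}+\phi_y^2M_{xx}\bigr).
\end{equation}

Now suppose $H_0=0$, and evaluate everything at $\z=\1$ after differentiating. Since $u_e(f)=0$, we have $\psi=\widetilde v_f$ and $\phi=\eta+s\1$, where $\eta=\widetilde v_e$ and $s$ is the common value of $\phi$ at the ends of $f$. Moreover $\partial_f\phi=0$, so applying $\partial_f$ to \eqref{eq:first} yields
\[
\partial_e\partial_fM_{xx}=0,\qquad \partial_e\partial_fD_g=(\phi_x\psi_y-\phi_y\psi_x)^2 .
\]
When we differentiate Lemma~\ref{lem:LC}, the explicit factors $z_e$ and $z_f$ produce two further terms, $\partial_fD_e$ and $\partial_eD_f$. The first is zero, because $D_e$ vanishes identically by the choice of $o$. By \eqref{eq:first}, the second is $-s^2b_f^TMb_f=-s^2\psi^TL\psi$. Hence
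\begin{equation}\label{eq:second}
-\partial_e\partial_fQ=\sum_{xy\in E}\bigl(\eta_x\psi_y-\eta_y\psi_x+s(\psi_y-\psi_x)\bigr)^2-s^2\sum_{xy\in E}(\psi_y-\psi_x)^2 .
\end{equation}
The terms in $s^2$ cancel. With products of vectors taken entrywise, the coefficient of $2s$ is
\begin{align*}
\sum_{xy\in E}(\eta_x\psi_y-\eta_y\psi_x)(\psi_y-\psi_x)
&=\sum_{xy\in E}\Bigl[(\eta_x\psi_x-\eta_y\psi_y)(\psi_x-\psi_y)-(\psi_x^2-\psi_y^2)(\eta_x-\eta_y)\Bigr]\\
&=(\eta\psi)^TL\psi-(\psi^2)^TL\eta=(\eta\psi)^Tb_f-(\psi^2)^Tb_e .
\end{align*}
This is zero, because $\eta$ vanishes at the ends of $f$ and $\psi$ vanishes at the ends of $e$. So \eqref{eq:second} equals $\sum_{xy\in E}(\eta_x\psi_y-\eta_y\psi_x)^2$, and Lemma~\ref{lem:top} gives the formula for $H_1$.
\end{proof}

\section{The Random-Cluster Measure with \texorpdfstring{$0<q<1$}{0<q<1}}\label{sec:rc}

Let $G=K_n$, with every weight equal to $\lambda\geq1$. Adjacent edges are handled directly in the proof of Theorem~\ref{thm:rc}, so until then we take $e=ab$ and $f=cd$ to be disjoint.

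Call $a,b,c,d$ the \emph{marked} vertices and $ac,ad,bc,bd$ the \emph{cross edges}. The \emph{type} of a configuration $\omega$ is the partition that its components induce on the marked vertices. A component is \emph{free} if it contains no marked vertex. For $t\geq0$, let
\[
\alpha_t,\quad\beta_t,\quad\gamma_t
\]
be the total weights of the configurations with exactly $t$ free components and of type $ac|bd$, $ac|b|d$ and $a|b|c|d$ respectively.

The event $J_{ef}$ consists of the types $ac|bd$ and $ad|bc$. The event $B_e\cap B_f$ consists of the types $ac|b|d$, $ad|b|c$, $bc|a|d$, $bd|a|c$ and $a|b|c|d$. In the last type $\kappa(\omega^+)=t+2$, and in the other six $\kappa(\omega^+)=t+1$. The symmetries $a\leftrightarrow b$ and $c\leftrightarrow d$ therefore give $J=\sum_t2\alpha_tq^{t+1}$ and $B=\sum_t(4\beta_tq^{t+1}+\gamma_tq^{t+2})$. With $\gamma_{-1}=0$, it follows that
\begin{equation}\label{eq:delta}
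\frac{J}{1-q}-B=\sum_{t\geq0}\delta_tq^{t+1},\qquad
\delta_t=2(\alpha_0+\dots+\alpha_t)-4\beta_t-\gamma_{t-1}.
\end{equation}
The first lemma shows that only $\delta_0$ can be negative.

\begin{lemma}\label{lem:types}
We have $\delta_0\geq-2\gamma_0$, and $\delta_t\geq\gamma_0$ for all $t\geq1$.
\end{lemma}

\begin{proof}
We claim that for all $t\geq0$,
\[
\text{(i)}\quad 2\beta_t\leq\alpha_t+\gamma_t,\qquad\qquad
\text{(ii)}\quad \gamma_t+\gamma_{t+1}\leq\alpha_t .
\]

For (i), consider the configurations with $t$ free components whose type is $ac|bd$, $ac|b|d$, $bd|a|c$ or $a|b|c|d$. Group them by the set $S$ of vertices connected to $a$ or $c$, the set $S'$ of vertices connected to $b$ or $d$, and the graph $\omega_0$ on the remaining vertices. Let $\sigma_1$ be the weight of all connected graphs on $S$. Let $\sigma_2$ be the weight of all graphs on $S$ with exactly two components, one containing $a$ and the other $c$. Define $\sigma_1',\sigma_2'$ in the same way from $S',b,d$. Adding $ac$ shows that $\sigma_1\geq\lambda\sigma_2\geq\sigma_2$, and adding $bd$ shows that $\sigma_1'\geq\sigma_2'$. So the contribution of the group to $\alpha_t-2\beta_t+\gamma_t$ is
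\[
\wt(\omega_0)\,(\sigma_1-\sigma_2)(\sigma_1'-\sigma_2')\geq0 .
\]

For (ii), take a configuration of type $a|b|c|d$. If it has $t$ free components, add $ac$ and $bd$. If it has $t+1$, add $ax$, $xc$ and $bd$, where $x$ is the least vertex lying in a free component. Either way, the result has type $ac|bd$, has $t$ free components, and weighs at least as much as the original. The map is injective: the presence of $ac$ tells the two cases apart, and in the second case $x$ is the only common neighbour of $a$ and $c$.

By (i), we have $\delta_t\geq2(\alpha_0+\dots+\alpha_{t-1})-2\gamma_t-\gamma_{t-1}$, which is the assertion for $t=0$. For $t\geq1$, (ii) gives $\alpha_0+\dots+\alpha_{t-1}\geq\gamma_0+\dots+\gamma_t$. Hence $\delta_t\geq2(\gamma_0+\dots+\gamma_{t-1})-\gamma_{t-1}\geq\gamma_0$.
\end{proof}

The second lemma compensates for $\delta_0$. Let $p$ be the coefficient of $q$ in $P_e$, that is, the weight of the configurations for which $\omega^+$ is connected and has $e$ as a bridge. By symmetry $P_f=P_e$.

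\begin{lemma}\label{lem:estimates}
We have $p^2\geq\frac94A_1\gamma_0$, and $A_1\geq2A_t$ for all $t\geq2$.
\end{lemma}

\begin{proof}
Put $\mu=1+\lambda\geq2$, $m=n-4$ and $N=\binom m2$. There are $N+4m+4$ edges other than $e$ and $f$, so
\begin{equation}\label{eq:A}
A_1\leq A(1)=\mu^{N+4m+4}.
\end{equation}

To bound $\gamma_0$ and $p$, we fix the graph $\Gamma$ induced on the $m$ unmarked vertices and sum over the remaining edges. The possible graphs $\Gamma$ have total weight $\mu^N$. If the $i$th component of $\Gamma$ has $k_i$ vertices, put $y_i=\mu^{k_i}$. Then $y_i\geq2$ and $\prod_iy_i=\mu^m$; when $m=0$, all products over $i$ are empty. The nonempty sets of edges from the $i$th component to a given set of $j$ marked vertices have total weight $y_i^j-1$.

A configuration is counted by $\gamma_0$ exactly when it has no cross edge and each component of $\Gamma$ is adjacent to exactly one marked vertex. These choices have weight $\prod_i4(y_i-1)\leq\prod_iy_i^2=\mu^{2m}$. Summing over $\Gamma$, we get
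\begin{equation}\label{eq:gamma}
\gamma_0\leq\mu^{N+2m}.
\end{equation}

For $p$, omit $ac$ and $ad$, and include at least one of $bc$ and $bd$. Attach each component of $\Gamma$, by a nonempty set of edges, either only to $a$ or only to $\{b,c,d\}$. Then $\omega+f$ has exactly two components, one containing $a$ and the other $b,c,d$, so $\omega$ is counted by $p$. These choices have weight
\[
(\mu^2-1)\prod_i(y_i^3+y_i-2)\geq\tfrac34\mu^2\prod_iy_i^3=\tfrac34\mu^{3m+2}.
\]
Exchanging $a$ and $b$ gives a disjoint family of the same weight. Summing over $\Gamma$, we get
\begin{equation}\label{eq:p}
p\geq\tfrac32\,\mu^{N+3m+2}.
\end{equation}
The first assertion follows from \eqref{eq:A}, \eqref{eq:gamma} and \eqref{eq:p}.

For the second, note that $A_t/A(1)$ is the probability that $\kappa(\omega^+)=t$ when each edge other than $e,f$ is absent independently with probability $1/\mu\leq1/2$. List the vertices with the marked ones first. Then $\omega^+$ is connected as soon as some cross edge is present and every unmarked vertex has an earlier neighbour. This fails with probability at most $2^{-4}+\sum_{i\geq4}2^{-i}=3/16<1/3$. Hence $A_1\geq\frac23A(1)\geq2A_t$ for $t\geq2$.
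\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rc}]
We read off the coefficients $c_k$ from \eqref{eq:bridge}. The polynomials $A,P_e,P_f,B,J$ have nonnegative coefficients and no constant term.

Suppose first that $e=ab$ and $f=bc$ are adjacent. If both are bridges of $\omega^+$, then $a,b,c$ lie in different components of $\omega$, and adding $ac$ makes $e,f$ joint bridges. This map is injective, preserves $\kappa(\omega^+)$, and multiplies the weight by $\lambda\geq1$. So $J-B$ has nonnegative coefficients, and hence so does the right side of \eqref{eq:bridge}.

Suppose next that $e$ and $f$ are disjoint. By \eqref{eq:bridge}, \eqref{eq:delta} and Lemmas~\ref{lem:types} and~\ref{lem:estimates},
\begin{align*}
c_2&=p^2+A_1\delta_0\geq p^2-2A_1\gamma_0\geq0,\\
c_k&\geq\sum_{t=0}^{k-2}A_{k-1-t}\,\delta_t\geq A_{k-1}\delta_0+A_1\delta_{k-2}\geq\gamma_0\,(A_1-2A_{k-1})\geq0\qquad(k\geq3).
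\end{align*}

In both cases $\sum_kc_kq^k$ is the expansion of a polynomial divided by $(1-q)^2$, so it converges for $|q|<1$. Thus $\Ray(\ZRC_{K_n})(q,\lambda\1)\geq0$ for $0<q<1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:connected}]
The partition function of the connected spanning subgraphs is the coefficient of $q$ in $\ZRC_{K_n}$, which has no constant term. Its Rayleigh difference is therefore $c_2\geq0$.
\end{proof}

\begin{example}
For $n=4$ and $\lambda=1$ we have $A_1=15$, $p=6$, $\gamma_0=1$ and $\delta_0=-2$, so $c_2=36-30=6$. This agrees with a direct count. Of the $38$ connected spanning subgraphs of $K_4$, $24$ contain $e$ and $15$ contain both $e$ and $f$, and $24^2-38\cdot15=6$.
\end{example}

\begin{rmk}\label{rmk:weights}
The same grouping recovers the negative correlation for unequal weights in \cite[Proposition 5.7]{CR}. Suppose the four cross edges have weight at least $2$ and all other weights are nonnegative. In the proof of (i) we then have $\sigma_1\geq2\sigma_2$ and $\sigma_1'\geq2\sigma_2'$, so $\sigma_1\sigma_2'+\sigma_2\sigma_1'\leq\sigma_1\sigma_1'$. The same holds with $c$ and $d$ exchanged. Thus the types with three blocks contribute at most $J$ to $B$, coefficientwise. Adding $ac$ and $bd$ shows that the type $a|b|c|d$ contributes at most $qJ$. So the right side of \eqref{eq:bridge} again has nonnegative coefficients. For adjacent edges, the proof above needs only $z_{ac}\geq1$.
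\end{rmk}

\section{Conclusion and Further Questions}

Both conjectures in the introduction remain open, and the proofs above suggest two smaller questions.

First, the formula of Liu and Chow expresses every ratio $\tau_k/\tau$ through principal minors of the Green's function \cite{LC,Myrvold}. When $H_0=H_1=0$, does differentiating it show that the next coefficient of the Rayleigh difference is nonnegative?

Second, Lemma~\ref{lem:estimates} uses the fact that an unmarked vertex is joined to the four marked vertices by edges of equal weight. Does Theorem~\ref{thm:rc} hold for arbitrary weights $z_g\geq1$? By Remark~\ref{rmk:weights}, the only case left is that of disjoint edges with some cross edge of weight less than $2$.

\end{document}
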